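# Standard Model bounds from primordial gravitational waves for an arbitrary inflationary history

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measurement of the tensor-to-scalar ratio $r$ fixes the Hubble rate $H_*$ only during the first observable $e$-folds of inflation. Existing vacuum-stability bounds on the top mass assume the rest of the expansion history, and they count unstable patches only on average. We remove both restrictions within stochastic inflation, keeping the spatial correlations of the noise. If $H=H_*$ for the first 11.5 $e$-folds and the Higgs-curvature coupling satisfies $0\le\xi\le0.1$, an instability scale $\Lambda\le1.5H_*$ leaves a survival probability below 4%. This holds for every later history, initial Higgs configuration and reheating temperature, and corresponds to $m_t\lesssim171.8$ GeV at $r=10^{-2}$. At leading order in the number of $e$-folds we obtain a stronger bound in closed form, which is optimal to 1% at $\xi=0$. We also bound negative $\xi$.

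## 1 Introduction

Searches for B-mode polarisation currently give $r<0.036$ at 95% CL [1]. A signal below this limit would determine the Hubble rate at the time when CMB scales left the horizon,

$$H_*\simeq2.6\times10^{13}\left(\frac{r}{10^{-2}}\right)^{1/2}{\rm GeV}.\tag{1}$$

For the measured couplings, the Standard Model (SM) Higgs potential turns over at $\Lambda\sim10^{11}$–$10^{12}$ GeV [2,3]. Inflation at the rate (1) can carry the Higgs into the unstable region, and a single patch that completes the fall is incompatible with our universe [4,5].

Franciolini, Giudice, Racco and Riotto [3] turned this observation into bounds on the top mass $m_t$, the strong coupling $\alpha_s$ and the Higgs-curvature coupling $\xi$. They held $H$ constant for $N=60$ $e$-folds, started the Higgs at the origin, and excluded parameters for which the probability $P_1$ of losing a given patch exceeds $e^{-3N}$. Two problems stand between such a calculation and an exclusion that follows from the data.

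The first is that $r$ says nothing about $H$ during most of inflation. Time-dependent backgrounds have been studied for a few specific inflaton potentials [6,7]. Fumagalli, Renaux-Petel and Ronayne [6] found the outcome sensitive to the background and to Planck-suppressed operators. They judged it unlikely that a detection of $r$ alone would constrain $m_t$.

The second is that $e^{3N}P_1$ is the *expected number* of lost patches. A small value guarantees survival. A large value does not imply decay, because patches share their ancestors and the average can be dominated by rare universes. The analyses in refs. [3–7] all use an expected number, and the recent extreme-value analysis of ref. [8] takes the patches to be independent.

We address both problems, assuming as in ref. [3] that no new physics affects the Higgs. We show that, with a probability that we bound explicitly, the Higgs somewhere in the observable universe stays ahead of the solution of one ordinary differential equation. At leading order this *front equation* is

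$$\frac{dz}{dN}=v_cH-\frac{V'(z)}{3H^2},\qquad v_c=\frac{\sqrt6}{2\pi}\simeq0.39.\tag{2}$$

Once the front has passed the barrier, a decrease of $H$ cannot stop it: the kicks become weaker, but so does the Hubble friction. This gives bounds that hold for all expansion histories at once.

Section 2 specifies the dynamics and the assumptions. Section 3 derives the front equation and a converse. The bounds on SM parameters are in section 4, and section 5 summarises them.

## 2 The Higgs field during inflation

We use the sign convention of ref. [3], in which conformal coupling is $\xi=-1/6$, and write

$$V=V_0(h)-6\xi H^2h^2,\qquad V_0'(h)=\lambda_{\rm eff}(h)\,h^3.\tag{3}$$

Here $V_0$ is the even, flat-space effective potential of the canonically normalised field. The coupling $\lambda_{\rm eff}$ is positive below $\Lambda$ and negative above it. Near $\Lambda$ one has $\lambda_{\rm eff}\simeq-b\ln(h/\Lambda)$ with $b\sim10^{-3}$ [4]. We treat $\xi$ as a constant. Sections 3.1 and 3.2 apply to any even potential, so they can also be used with the curvature-corrected potential of ref. [3].

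Let the observable universe be a comoving ball of unit radius, and count $e$-folds $N$ from its horizon exit. The coarse-grained field at the point $\mathbf x$ obeys [9]

$$dh_{\mathbf x}=A(h_{\mathbf x},N)\,dN+\frac{H(N)}{2\pi}\,dW_{\mathbf x},\qquad A=-\frac{V'}{3H^2}.\tag{4}$$

The $W_{\mathbf x}$ are jointly Gaussian Brownian motions with

$$\langle dW_{\mathbf x}\,dW_{\mathbf y}\rangle=\frac{\sin u}{u}\,dN,\qquad u=e^N|\mathbf x-\mathbf y|.\tag{5}$$

These equations define our framework. As usual, they omit relative corrections of order $\xi$ and $\epsilon=-d\ln H/dN$. By a *history* we mean any positive, continuous, piecewise smooth and non-increasing function $H(N)$.

We call a point *lost* if $|h|$ reaches the value $h_f\sim10^{17}$ GeV at which the negative Higgs energy exceeds the inflaton energy. We take from refs. [4,5] that this is fatal if it happens during inflation. No plasma exists at that time, so the criterion does not involve the reheating temperature.

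Equation (4) ceases to be accurate on the way to $h_f$, at $h\simeq H\sqrt{3/|\lambda_{\rm eff}|}$. The general-relativistic simulations of ref. [5] show that the rest of the fall takes about one $e$-fold. To leave room for it, we use only the first $N_e=55$ of the customary 60 $e$-folds and define

$$P_{\rm surv}={\rm Prob}\,(\text{no point of the ball is lost before }N_e).\tag{6}$$

Beyond $|h|=h_f$ we freeze $A$ at its boundary value. This makes $A$ Lipschitz in $h$ and does not affect eq. (6).

Two numbers summarise the shape of $V_0$. The first measures the restoring force inside the barrier:

$$\xi_\Lambda=\max_{0\le h\le\Lambda}\frac{\lambda_{\rm eff}\,h^2}{12H_*^2}\simeq\frac{b\,\Lambda^2}{24e\,H_*^2}.\tag{7}$$

The second is the largest constant $B$ such that

$$-V_0'(h)\ge B\,(h-\Lambda)^3\qquad\text{for }\Lambda\le h\le h_f.\tag{8}$$

We take $B\ge6\times10^{-4}$ as a SM input. To see what this requires, note that $-\ln(1-t)\ge t+t^2/2+t^3/3+t^4/4\ge2t^3$ for $0\le t<1$, and set $t=1-\Lambda/h$. It is then enough that $|\lambda_{\rm eff}|\ge3\times10^{-4}\min[\ln(h/\Lambda),2]$, a slope about three times smaller than $b$.

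## 3 The survival probability of the observable universe

### 3.1 A point that is always kicked outwards

We first show that some point receives large outward kicks in every one of a sequence of time intervals. The multiscale second-moment method that we use comes from the theory of log-correlated fields [10,11]. Cosmological studies of correlated patches often replace eq. (5) by a tree [12,13]. We keep eq. (5) and track all constants.

Choose a starting time $N_i\ge0$ and numbers $\ell\ge2$, $0<\gamma<3$, $c>0$ and $w>0$ such that

$$p\equiv\int_{w\sqrt\ell}^\infty\frac{dt}{\sqrt{2\pi}}\,e^{-t^2/2}\ \ge\ e^{-\gamma\ell}.\tag{9}$$

We condition on an arbitrary field configuration at $N_i$ and let $s_{\mathbf x}=\pm1$ be its sign, with $s_{\mathbf x}=1$ where the field vanishes. Cover $[N_i,N_e]$ by $J=\lceil(N_e-N_i)/\ell\rceil$ consecutive blocks of length $\ell$, labelled $j=0,\dots,J-1$.

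Let $E_{\mathbf x}$ be the event that $s_{\mathbf x}W_{\mathbf x}$ increases by at least $w\ell$ across every block. It has probability $p^J$. With an overline denoting the average over the ball, the variable

$$Z=p^{-J}\,\overline{\mathbf 1_{E_{\mathbf x}}}\tag{10}$$

has mean one. We now bound its variance.

Set $u_j=e^{N_i+j\ell}|\mathbf x-\mathbf y|$. Different blocks are independent. Within block $j$, the increments at $\mathbf x$ and $\mathbf y$ have a correlation coefficient of modulus

$$\rho_j=\frac1\ell\left|\int_{u_j}^{u_{j+1}}\frac{\sin u}{u^2}\,du\right|.\tag{11}$$

Gaussian hypercontractivity [14] states that $\langle f(X)g(Y)\rangle\le\|f\|_{1+\rho}\|g\|_{1+\rho}$ for standard Gaussians $X,Y$ with correlation $\pm\rho$. For indicator functions it gives a joint probability of at most $p^{2/(1+\rho_j)}$ in block $j$. Using eq. (9),

$$\frac{{\rm Prob}(E_{\mathbf x}\cap E_{\mathbf y})}{p^{2J}}\le e^{\gamma\Sigma},\qquad\Sigma=\ell\sum_{j\ge0}\frac{2\rho_j}{1+\rho_j}.\tag{12}$$

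The second mean value theorem gives $|\int_a^{a'}u^{-2}\sin u\,du|\le2/a^2$ for $a'>a>0$. In particular $\ell\rho_j\le2/u_j^2$.

*Distant points, $u_0>3$.* Here $\Sigma\le4/[(1-e^{-4})u_0^2]$, so $\gamma\Sigma<1.36$. In this range $e^t-1\le2.2\,t$, and therefore

$$e^{\gamma\Sigma}-1\le9\gamma/u_0^2.\tag{13}$$

*Nearby points, $u_0\le3$.* Let $k$ be the last index with $u_k\le3$.

- The blocks $j<k$ contribute at most $k\ell=\ln(u_k/u_0)$ to $\Sigma$.
- In block $k$, splitting the integral at $u=3$ gives $\ell\rho_k\le\ln(3/u_k)+2/9$. We also use $2\rho/(1+\rho)\le\rho+3-2\sqrt2<\rho+0.172$.
- The blocks $j>k$ contribute at most $4/[9(1-e^{-4})]<0.453$.

Adding these,

$$\Sigma\le\ln(3/u_0)+0.68+0.172\,\ell.\tag{14}$$

For fixed $\mathbf x$, the average of $|\mathbf x-\mathbf y|^{-2}$ over the ball is at most 3. The volume fraction in an interval $du_0$ is at most $3e^{-3N_i}u_0^2\,du_0$. Averaging eqs. (12)–(14) therefore gives

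$${\rm Var}\,Z\le D\equiv\frac{81}{3-\gamma}\,e^{\gamma(0.68+0.172\ell)-3N_i}+27\gamma\,e^{-2N_i}.\tag{15}$$

It remains to control the noise inside the blocks. Write

$$s_{\mathbf x}\left[W_{\mathbf x}(N)-W_{\mathbf x}(N_i)\right]=M(N)+\beta(N),\tag{16}$$

where $M$ interpolates linearly between the block endpoints. In each block, $\beta$ is a Brownian bridge independent of the block increments at the same point. By the reflection principle, the probability $q$ that $|\beta|$ ever exceeds $c$ is at most $2Je^{-2c^2/\ell}$. The part of $Z$ that comes from points where this happens has mean $q$.

Let $F$ be the event that no point satisfies both $E_{\mathbf x}$ and $|\beta|\le c$, and let $P_F$ be its probability. On $F$, all of $Z$ comes from points with a large bridge, so $\langle Z\mathbf 1_F\rangle\le q$. The Cauchy–Schwarz inequality gives

$$P_F-q\le\langle(1-Z)\mathbf 1_F\rangle\le\sqrt{P_FD}\le\tfrac12(P_F+D).$$

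Hence $P_F\le D+2q$. We have shown that, except with probability at most

$$\delta=D+4Je^{-2c^2/\ell},\tag{17}$$

there is a point at which $dM/dN\ge w$ and $|\beta|\le c$ throughout $[N_i,N_e]$.

### 3.2 The front equation

Follow the Higgs at this point. Since $V$ is even, we may take $s_{\mathbf x}=1$. The noise in eq. (4) is additive and $H$ is deterministic, so the equation holds path by path. It therefore does not matter that the point was selected using the whole noise history.

Define $v=w/2\pi$, $d=c/2\pi$ and $\zeta=h-H(c+\beta)/2\pi$. Then $\zeta\le h\le\zeta+2dH$ and $\zeta(N_i)\ge-d\,H(N_i)$. Equation (4) becomes

$$\frac{d\zeta}{dN}=A(h,N)+\frac{H}{2\pi}\frac{dM}{dN}-\frac{c+\beta}{2\pi}\frac{dH}{dN}\ \ge\ A(h,N)+vH,\tag{18}$$

because $H$ does not increase. By the comparison theorem for ordinary differential equations, $h\ge\zeta\ge z$, where

$$\frac{dz}{dN}=vH+\min_{z\le h\le z+2dH}A(h,N),\qquad z(N_i)=-d\,H(N_i).\tag{19}$$

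This proves our basic result. **For every history and every configuration at $N_i$,**

$$z\text{ reaches }h_f\text{ before }N_e\quad\Longrightarrow\quad P_{\rm surv}\le\delta.\tag{20}$$

We use it in two ways.

*Finite number of $e$-folds.* Take $\ell=4$, $\gamma=2.9$, $w=2.14$, $c=4$ and $N_i=5$. The Gaussian tail above $a$ exceeds $a\,e^{-a^2/2}/[\sqrt{2\pi}(1+a^2)]$. At $a=4.28$ this gives $p>9.29\times10^{-6}>e^{-11.6}$, so eq. (9) holds. With $J=13$, the three terms in $\delta$ are $0.0131$, $0.0036$ and $0.0174$. Thus eq. (20) holds, with no expansion, for

$$v=0.34,\qquad d=0.64,\qquad N_i=5,\qquad\delta=0.04.\tag{21}$$

*Leading order.* Let $N_e\to\infty$, keeping $H/H_*$ and $A/H_*$ fixed as functions of $N/N_e$ and $h/(N_eH_*)$. For the potential (3), this fixes $\xi N_e$, $\lambda_{\rm eff}N_e^3$, $\Lambda/(N_eH_*)$ and $h_f/(N_eH_*)$. It is the limit in which prefactors of $e^{-3N}$ can be ignored, as is done in ref. [3].

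For any $w<\sqrt6$, choose $\gamma$ between $w^2/2$ and 3. Equation (9) then holds for large enough $\ell$. We can make $\delta$ arbitrarily small with $N_i$ independent of $N_e$ and $c=O(\sqrt{\ln N_e})$, and both are negligible compared with $N_e$. By continuous dependence on parameters, $P_{\rm surv}\to0$ whenever the solution of eq. (2) with $z(0)=0$ passes $h_f$ before $N_e$.

The value $\sqrt6$ is the speed of the leading particle of a Brownian motion that branches at rate 3 [15]. For $V=0$, eq. (2) reproduces the Gaussian estimate of the largest excursion in refs. [4,8].

### 3.3 No point is faster

To test whether the bounds can be improved, we need an upper limit on the noise that holds at all points. For each integer $1\le j\le\lceil N_e\rceil$, cover the ball by $O(e^{3j})$ cubes of side $e^{-j}$. Let $S$ be the supremum of $W_{\mathbf x}(N)-W_{\mathbf x}(N')$ over one cube and over $N,N'\in[0,j]$.

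Each variable in this family has variance at most $j$. From $1-\sin u/u\le u^2/6$ we have $\langle[W_{\mathbf x}(N)-W_{\mathbf y}(N)]^2\rangle\le e^{2j}|\mathbf x-\mathbf y|^2/6$. Dudley's entropy bound [16] then gives $\langle S\rangle\le C\sqrt j$ with an absolute constant $C$. The Borell–TIS inequality [16] states that ${\rm Prob}(S>\langle S\rangle+t)\le e^{-t^2/2j}$.

Take $t=\sqrt6\,j+\sqrt{N_e}$ and sum over cubes and over $j$. Except with probability $O(N_ee^{-\sqrt{6N_e}})$,

$$|W_{\mathbf x}(N)-W_{\mathbf x}(N')|\le\sqrt6\,N+O(\sqrt{N_e})\tag{22}$$

for all $\mathbf x$ and all $0\le N'\le N\le N_e$. Integrating by parts, any positive non-increasing function $K$ then satisfies

$$\left|\int_{N'}^NK\,dW_{\mathbf x}\right|\le\sqrt6\int_0^NK\,dn+K(0)\,O(\sqrt{N_e}).\tag{23}$$

Suppose that $h$ starts at zero and that $A$ is non-decreasing in $h$. Applying eq. (23) with $K=H$ to the integral form of eq. (4) shows that $|h|$ lies below the solution of eq. (2) with initial value $O(H(0)\sqrt{N_e})$. For such potentials, eq. (2) therefore gives the exact survival threshold at leading order.

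### 3.4 Comparison with the expected number of lost patches

Consider constant $H$, $\xi=0$ and a constant coupling $\lambda_{\rm eff}=-3g$, with $h_f/(N_eH)$ large. In terms of $y=z/H$, the front runs away after

$$\int_0^\infty\frac{dy}{v_c+gy^3}=\frac{2\pi}{3\sqrt3}\,(v_c^2g)^{-1/3}\tag{24}$$

$e$-folds. By sections 3.2 and 3.3, $P_{\rm surv}$ drops from one to zero at

$$|\lambda_{\rm eff}|N_e^3=\frac{16\pi^5}{81\sqrt3}\simeq34.9.\tag{25}$$

Now consider the single path $dy/dN=\sqrt{g^2y^6+E^2}$, with $E$ constant. It diverges after a time $T=\kappa(E^2g)^{-1/3}$, where $\kappa=\int_0^\infty dy/\sqrt{1+y^6}\simeq1.402$. Its action is

$$\mathcal S=2\pi^2\int\Big(\frac{dy}{dN}-gy^3\Big)^2dN=2\pi^2\,(2Q-E^2T),\qquad Q=\int_0^\infty\Big(\sqrt{g^2y^6+E^2}-gy^3\Big)dy.$$

Since $Q\propto E^{4/3}$ and $dQ/dE=ET$, we have $Q=3E^2T/4$ and $\mathcal S=\pi^2E^2T$. The large-deviation lower bound [17] gives $P_1\ge e^{-\mathcal S-o(N_e)}$ if $T<N_e$. Taking $E^2=3/\pi^2$, we find that $e^{3N_e}P_1$ is exponentially large as soon as

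$$|\lambda_{\rm eff}|N_e^3>\pi^2\kappa^3\simeq27.2.\tag{26}$$

Between the values (26) and (25), the usual criterion rejects a universe that survives with probability tending to one. The cheapest path needs its largest kicks early, when there are too few patches to supply them. The same mechanism is known for time-inhomogeneous branching walks [18]. The numerical difference is modest, but it shows that a large expected number cannot establish an exclusion.

## 4 Results

We now assume that $H=H_*$ for $0\le N\le N_0$ and leave the later history free. The comoving radius of the observable universe is about 14 Gpc, so the pivot scale $k_p=0.05\,{\rm Mpc}^{-1}$ leaves the horizon at $N\simeq6.5$.

In single-field slow roll the window extends further. From $\mathcal P_\zeta\propto H^2/\epsilon$ and $r=16\epsilon$ one has $\epsilon(k)\le(r/16)\,\mathcal P_\zeta(k_p)/\mathcal P_\zeta(k)$ for $k>k_p$. The scalar spectrum is measured up to $k\simeq10\,{\rm Mpc}^{-1}$ [19], which is $N\simeq11.8$. Even if it falls by a factor of two over this range, $H$ changes by less than 3%. We therefore take $N_0=11.5$.

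To convert bounds on $\Lambda$ into bounds on the top mass we use

$$\frac{m_t}{\rm GeV}\simeq172.6-0.57L+0.05L^2+0.4\,\frac{\alpha_s-0.1181}{0.0011},\qquad L=\log_{10}\frac{\Lambda}{10^{12}\,{\rm GeV}}.\tag{27}$$

The constant, the linear term and the $\alpha_s$ dependence come from the fits of ref. [3]. The quadratic term makes the curve level off near the absolute stability limit of about 171 GeV [2]. Equation (27) is only an interpolation, and we estimate its error as 0.2 GeV in the range used. The bounds on $\Lambda/H_*$ do not depend on it.

### 4.1 Case $0\le\xi\le0.1$

Suppose that the front has reached $\Lambda$. By eq. (8) it then keeps increasing, and $y=(z-\Lambda)/H$ obeys

$$\frac{dy}{dN}\ge v+\epsilon y+\frac B3y^3\ge v+\frac B3y^3.\tag{28}$$

The history has dropped out of the last expression. The front therefore reaches $h_f$ within

$$T_f=\frac{2\pi}{3\sqrt3}\left(\frac{3}{Bv^2}\right)^{1/3}\tag{29}$$

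$e$-folds. For $B\ge6\times10^{-4}$ and $v\ge0.34$ we have $T_f<42.5$, which is less than $N_e-N_0=43.5$. It remains only to decide whether the front reaches $\Lambda$ by $N_0$.

**Finite number of $e$-folds.** Let $\Lambda\le1.5H_*$. During the initial window, $A\ge4\xi h-0.01H_*$ for $-0.64H_*\le h\le h_f$. This inequality has a wide margin. The restoring drift inside the barrier is at most about $b\Lambda^3/(9eH_*^2)<10^{-3}H_*$. For negative $h$ in this range, the outward drift from $V_0$ is below $2\times10^{-3}H_*$, since $\lambda_{\rm eff}>-0.02$.

With the parameters (21), the front reaches $1.5H_*$ within

$$\int_{-0.64}^{1.5}\frac{dy}{0.33+4\xi y}\tag{30}$$

$e$-folds after $N_i$. This integral is convex in $\xi$, and equals $6.48$ at $\xi=0$ and $6.33$ at $\xi=0.1$. It is therefore below $N_0-N_i=6.5$ over the whole range. We conclude that

$$\boxed{\ \Lambda\le1.5\,H_*\quad\Longrightarrow\quad P_{\rm surv}\le0.04\ }\tag{31}$$

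for every later history, every initial Higgs configuration and every reheating temperature. Through eqs. (1) and (27), a detection of $r$ gives

$$\frac{m_t}{\rm GeV}\lesssim171.8+0.4\,\frac{\alpha_s-0.1181}{0.0011}-0.2\log_{10}\frac{r}{10^{-2}}.\tag{32}$$

For comparison, direct measurements give $172.57\pm0.29$ GeV, and the pole mass from cross sections is $172.4\pm0.7$ GeV [2]. Read in the other direction, eq. (31) requires $r<7\times10^{-6}$ if $\Lambda=10^{12}$ GeV.

**Leading order.** By eq. (7), the front (2) satisfies $dz/dN\ge v_cH_*+4(\xi-\xi_\Lambda)z$ for $0\le z\le\Lambda$ and $N\le N_0$. Integrating, survival in any history requires

$$\boxed{\ \frac{\Lambda}{H_*}\ge X(\xi-\xi_\Lambda),\qquad X(\xi)\equiv\frac{\sqrt6}{2\pi}\,\frac{e^{4\xi N_0}-1}{4\xi}\ }\tag{33}$$

There is little room to strengthen this bound. Start the Higgs at the origin. For $0\le h\le\Lambda$ we have $A\le4\xi h$, and the mirror statement holds for negative $h$. Integrate eq. (4) from the last zero of $h$, and apply eq. (23) with $K(n)=H(n)e^{4\xi(N-n)}$. At leading order this gives $|h|\le X(\xi)H_*$ at every point up to $N_0$, provided $X(\xi)H_*<\Lambda$.

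In that case choose $X(\xi)H_*<h_1<h_2<\Lambda$. Let $H$ fall to a small constant soon after $N_0$, before any point can reach $h_1$. If the final $H$ is small enough, the drift is inward on $[h_1,h_2]$, and by eq. (22) the remaining noise cannot carry any point across this interval. Thus, whenever $\Lambda/H_*>X(\xi)$, there is a history with $P_{\rm surv}\to1$.

For $N_0=11.5$ and $b=10^{-3}$ the two thresholds are as follows.

| $\xi$ | 0 | 0.02 | 0.05 | 0.1 |
|---|---|---|---|---|
| Every history fails for $\Lambda/H_*$ below | 4.4 | 7.1 | 15 | 40 |
| Some history survives for $\Lambda/H_*$ above | 4.5 | 7.4 | 18 | 96 |
| Upper bound on $m_t$/GeV ($r=10^{-2}$, $\alpha_s=0.1181$) | 171.6 | 171.6 | 171.5 | 171.3 |

At $\xi=0$ the thresholds differ by the fraction $2\xi_\Lambda N_0\simeq0.7\%$. To this accuracy, $\Lambda>\sqrt6\,N_0H_*/2\pi$ is the best possible history-independent bound at leading order. Shortening the window to $N_0=6.5$ gives $\Lambda>2.5H_*$ and relaxes the limit on $m_t$ by about 0.1 GeV.

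The table omits corrections from the finite value of $N_0$. Equation (31) omits none, and at $\xi=0$ it is weaker by only 0.2 GeV.

**Constant Hubble rate.** The front equation also reproduces the earlier bounds. For $\xi=0$ and the logarithmic form of $\lambda_{\rm eff}$, the runaway time is

$$\frac{\Lambda}{v_cH}\int_0^\infty\frac{dy}{1+\chi\,y^3\ln y},\qquad\chi=\frac{b\Lambda^3}{3v_cH^3}.\tag{34}$$

At $\Lambda=15H$ we have $\chi\simeq2.9$, the integral is about 1.6, and the time is about 60 $e$-folds. This matches the bound $H/\Lambda\lesssim0.067$ found numerically in ref. [5], and corresponds to $m_t\lesssim171.5$ GeV.

For $\xi>\xi_\Lambda$ the potential has no minimum. This is the criterion used in ref. [3] for $\xi\gtrsim0.1$, where it gives $m_t\lesssim171.2$ GeV at $\xi=0.1$ and $r=10^{-2}$. Comparing with the table, giving up all knowledge of the history after $N_0$ costs only 0.1–0.2 GeV.

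### 4.2 Case $\xi<0$

Suppose that $\lambda_{\rm eff}\le-\lambda_*<0$ for $H_*\le h\le h_f$. For $\Lambda=10^{12}$ GeV and $r=10^{-2}$, a representative value is $\lambda_*\simeq4\times10^{-3}$. Write $\omega=4|\xi|$ and $\tilde v=v-2d\,\omega$. Once $z\ge H_*$, the variable $y=z/H$ satisfies

$$\frac{dy}{dN}\ge\frac1H\frac{dz}{dN}\ge\tilde v-\omega y+\frac{\lambda_*}{3}y^3.\tag{35}$$

Define $\nu=(\tilde v^2\lambda_*/3)^{1/3}$ and $\theta=\omega/\nu$. If $\tilde v>0$ and $\theta<3/2^{2/3}$, the right-hand side is positive for all $y\ge0$. The front then never returns below $H_*$, whatever the history. It reaches $h_f$ within $I(\theta)/\nu$ $e$-folds, where

$$I(\theta)=\int_0^\infty\frac{dt}{1-\theta t+t^3}=\frac{\tau}{1+2\tau^3}\left[3\Big(\frac\pi2+\varphi\Big)\tan\varphi-\frac32\ln\tau\right].\tag{36}$$

Here $\theta=\tau^2-1/\tau$ and $\sin\varphi=\tau^{3/2}/2$. The formula follows by partial fractions from $1-\theta t+t^3=(t+\tau)(t^2-\tau t+1/\tau)$.

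**Finite number of $e$-folds.** Take $\lambda_*=4\times10^{-3}$ and $\xi=-0.012$. Increasing either of them only speeds up the front. During the initial window, $dy/dN\ge0.33-0.048\,(y+1.28)$, so the front moves from $y=-0.64$ to $y=1$ within $6.36<6.5$ $e$-folds.

Afterwards $\tilde v=0.2786$, $\nu=0.04695$ and $\theta=1.022$. Equation (36) gives $I<2$, so the remaining time is less than $42.6<43.5$. Therefore

$$\lambda_*\ge4\times10^{-3},\quad-0.012\le\xi\le0\quad\Longrightarrow\quad P_{\rm surv}\le0.04,\tag{37}$$

again for every later history, initial configuration and reheating temperature.

**Leading order.** Now $\tilde v=v_c$ and the front starts from zero. For the values below, it reaches $y=1$ in about three $e$-folds, and the quartic force changes this time by less than 0.1. The total time is therefore at most $I(\theta)/\nu+0.1$. Requiring it to be below 55 gives the following limits, rounded towards zero.

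| $\lambda_*$ | $10^{-3}$ | $2\times10^{-3}$ | $4\times10^{-3}$ | $6\times10^{-3}$ |
|---|---|---|---|---|
| Every history fails for $-\xi$ below | 0.009 | 0.015 | 0.022 | 0.026 |
| Hawking–Moss estimate at constant $H$ | 0.013 | 0.019 | 0.026 | 0.032 |

The last row sets the Hawking–Moss action $96\pi^2\xi^2/\lambda_*$ [7] equal to $3N_e$. Our limits lie within about 30% of it, but we have not shown that they are optimal.

Ref. [7] finds the numerically stronger limit $\xi\lesssim-0.06$, in our convention and at the electroweak scale. That result applies to three inflaton potentials. It is dominated by barrier crossings in the last few $e$-folds, which reheating may still reverse [3,4].

## 5 Conclusions

We have bounded the probability that the whole observable universe avoids the Higgs instability, using the spatially correlated noise of stochastic inflation. The problem reduces to the front equation (19), which can be analysed for all histories at once. If $r$ is detected and $H\simeq H_*$ over the observed range of scales, the following holds regardless of the later history, the initial Higgs configuration and the reheating temperature.

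- **Case $0\le\xi\le0.1$.** Survival with probability above 4% requires $\Lambda>1.5H_*$, or $m_t\lesssim171.8$ GeV at $r=10^{-2}$. At leading order the bound is eq. (33), which gives 171.3–171.6 GeV and is essentially optimal at small $\xi$.

- **Case $\xi<0$.** For $\lambda_*=4\times10^{-3}$, survival with probability above 4% requires $\xi<-0.012$. The leading-order bound is $\xi<-0.022$.

These statements rest on eqs. (3)–(5), on the SM inputs of section 2, and on the finding of refs. [4,5] that a patch lost during inflation is fatal. They do not cover direct Higgs–inflaton couplings or the Planck-suppressed operators of ref. [6]. Within this setting, no choice of the unobserved part of the inflaton potential can remove the bound on the top mass.
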